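\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{A Short Proof That the Duncehat Is the Dual Complex of a Surface Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Soukhanov's theorem that the duncehat is the dual complex of a geometrically maximal degeneration of surfaces. The central fiber is glued from an explicit sextic in $\PP(1,1,2,3)$. Its $d$-semistability comes down to a linear relation between two coefficients of the sextic, and one wedge product shows that the space of obstructions to smoothing is zero. We also reprove that the general fiber is a simply connected minimal surface of general type with $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=9$.
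\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main question}
When rationally connected varieties degenerate to a simple normal crossing variety, the dual complex is contractible, by a theorem of de Fernex, Koll\'ar and Xu \cite{dFKX}. These authors remark that they have no example in which it fails to be collapsible. The standard contractible, non-collapsible complex is the duncehat \cite{Ze}. Soukhanov \cite{S1,S2} showed that it does occur for surfaces of general type.

\begin{mainthm}[Soukhanov]
There is a proper analytic family of surfaces $\pi:\tilde X\to\mathbb{D}$ over a disk, with smooth total space, which is a geometrically maximal degeneration and has the duncehat as its dual complex. The nearby fibers $X^\varepsilon$ are simply connected minimal projective surfaces of general type, with $K^2=1$, $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=9$.
\end{mainthm}

\subsection{Differences with earlier proofs}
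The two proofs we know, \cite{S1} and \cite{S2}, study a nine-dimensional moduli space of normal crossing surfaces $X$ built from pairs of plane cubics, together with the map $X\mapsto T^1_X$. In \cite{S1} this map is analyzed through its asymptotics at the boundary. In \cite{S2} it is computed up to auxiliary factors and shown to be a surjective submersion on an open set. Both papers then pass from the fibers of this map to smoothings by way of the Kuranishi space.

We use the same kind of central fiber, but one surface is enough, and no moduli space of gluings appears. All the work is done by the anticanonical pencil $f=x/y$ of a del Pezzo surface of degree one. The tensor $df\otimes d(1/f)$ computes $T^1_X$, and the wedge product with $d\log f$ shows that the logarithmic obstruction space is zero. The study of the general fiber is shorter as well. One exact sequence gives general type and minimality, and the fundamental group is found without the theorem on complements of nodal plane curves.

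The construction itself is not ours. Rollenske \cite{R} glued two nodal anticanonical curves on a del Pezzo surface of degree one, and proved that the result is simply connected. Our equation is his example with the quartic coefficient allowed to vary. The additional blow-up, the description of $T^1_X$ by three gluing constants, and the use of the real blow-up for $\pi_1$ come from \cite{S1,S2}. Removing obstructions by Serre duality and an elliptic pencil is a method familiar from Lee and Park \cite{LP}. No result of \cite{R,S1,S2} is used in the proofs.

\subsection{Purpose and organization of the paper}
The aim is a proof in which every calculation can be checked by hand. The parts are as follows.

\smallskip\noindent\textbf{Notation} fixes the terminology.

\smallskip\noindent\textbf{Smoothing} recalls the standard facts on $T^1_X$ and the criterion of Kawamata and Namikawa.

\smallskip\noindent\textbf{Example} defines $X$ and finds its dual complex.

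\smallskip\noindent\textbf{Obstructions} contains the two calculations, and proves that the family exists (Corollary \ref{cor:exists}).

\smallskip\noindent\textbf{Properties of the smoothing} proves the assertions about $X^\varepsilon$ (Corollary \ref{cor:final}).

\smallskip\noindent\textbf{Questions} records what is left open here.

\section{Notation}

\subsection{Normal crossing}
We work over $\CC$. A surface $X$ is \textbf{normal crossing} if it is covered by analytic \textbf{charts}, that is, open subsets of $\{u_1\cdots u_r=0\}\subset\CC^3$ with $r\le 3$. Components may cross themselves. Local branches of $X$ are called \textbf{sheets}. We put $Z=\Sing(X)$ and call its three branches at a triple point the \textbf{axes}. The normalization of $X$ is $\nu:\hat X\to X$, and $B=\nu^{-1}(Z)$. The dualizing sheaf $\omega_X$ is invertible, and $\nu^*\omega_X=\omega_{\hat X}(B)$.

A \textbf{degeneration} is a proper flat map from a complex threefold without singularities to a disk, with reduced normal crossing central fiber $X$ and smooth other fibers. It is \textbf{geometrically maximal} if all components of $X$ and of $Z$ are rational.

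\subsection{Dual complexes}
For such an $X$ the \textbf{dual complex} has a vertex for each component of $X$, an edge for each component of $Z$, and a triangle for each triple point. The ends of an edge correspond to the two sheets along the curve. The corners and sides of a triangle correspond to the sheets and axes at the point, and the cells are attached accordingly. The \textbf{duncehat} is the triangle $[012]$ with its oriented sides $[01]$, $[12]$, $[02]$ identified.

\section{Smoothing}

Let $X$ be a proper normal crossing surface. In a chart, $T^1_X=\mathcal{E}xt^1(\Omega_X,\cO_X)$ is the normal bundle of $X$ modulo the Jacobian ideal, which is the ideal of $Z$. So $T^1_X$ is a line bundle on $Z$, and $X$ is called \textbf{$d$-semistable} if this bundle is trivial \cite{Fr}.

The dual bundle $\mathcal N$ is generated in a chart by the class $[u_1\cdots u_r]$ of the equation. Multiplying the $u_i$ by units multiplies this class by their product. Hence, away from triple points, the rule $[u_1u_2]\mapsto du_1\otimes du_2$ identifies $\mathcal N$ with the tensor product of the conormal bundles of $Z$ in its two sheets. We write $\approx$ when the ratio of two quantities tends to $1$.

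\begin{lemma}\label{lem:glue}
A nowhere vanishing section $\sigma$ of $\mathcal N$, given away from the triple points, extends to a trivialization of $\mathcal N$ if and only if at each triple point
\[
\sigma\approx c_i\,u_i\,du_j\otimes du_k\quad\text{on the $u_i$-axis},\qquad \{i,j,k\}=\{1,2,3\},
\]
with $c_1=c_2=c_3\neq0$.
\end{lemma}

\begin{proof}
On the punctured $u_i$-axis, the generator $[u_1u_2u_3]=[(u_iu_j)u_k]$ is $u_i\,du_j\otimes du_k$. A function on the union of the axes is holomorphic exactly when it is holomorphic on each of them, with the same value at the origin.
\end{proof}

A $d$-semistable normal crossing scheme, simple or not, carries a log structure of semistable type \cite[Theorem 11.7]{FK}. The associated sheaf $\Omega_X(\log)$ is locally free of rank two. In a chart of the log structure it is generated by $d\log u_i$ for $i\le r$ and $du_i$ for $i>r$, with the single relation $\sum_{i\le r}d\log u_i=0$. Restricting these generators to the sheets shows two things:
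\begin{enumerate}
\item[(a)] $\nu^*\Omega_X(\log)=\Omega^1_{\hat X}(\log B)$;
\item[(b)] the residues of a section of $\Omega_X(\log)$ along a double curve, taken in the two sheets, are opposite.
\end{enumerate}

\begin{theorem}[Kawamata--Namikawa {\cite[Corollary 2.4]{KN}}]\label{thm:KN}
If $X$ is $d$-semistable and $H^0(X,\Omega_X(\log)\otimes\omega_X)=0$, then $X$ is the central fiber of a degeneration.
\end{theorem}

We recall the deduction, to make clear that it needs neither smooth components nor projectivity.

\begin{proof}
By Serre duality $H^2(X,\Omega_X(\log)^\vee)=0$. This group contains the obstructions to log smooth liftings \cite[Proposition 3.14]{KK}. So $X$ has compatible flat deformations over the rings $\CC[\varepsilon]/(\varepsilon^{k})$, locally of the form $u_1\cdots u_r=\varepsilon$. They are induced by a formal arc in the base of the versal deformation of the compact complex space $X$ \cite{G}. By Artin approximation \cite{Ar}, some convergent arc agrees with it modulo $\varepsilon^2$.

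The family over that arc has local equations $u_1\cdots u_r=\varepsilon+O(\varepsilon^2)$, so its total space is smooth along $X$. Since the family is proper, the total space and the other fibers are smooth once the disk is shrunk.
\end{proof}

\section{Example}

\subsection{A del Pezzo surface}
Give $x,y,z,w$ the weights $1,1,2,3$, and put $\ell=x+y$. For a binary quartic $g(x,y)$, let $S\subset\PP(1,1,2,3)$ be the surface
\begin{equation}\label{eq:S}
F=w^2-\ell zw-z^3-xy\,g(x,y)=0.
\end{equation}
The equations $F_z=F_w=0$ have two families of solutions:
\begin{equation}\label{eq:crit}
\begin{aligned}
&z=w=0, &&\text{where } F=-xyg;\\
&z=-\ell^2/6,\quad w=-\ell^3/12, &&\text{where } F=-(\ell^6+432\,xyg)/432.
\end{aligned}
\end{equation}

\begin{assumption}\label{as}
Neither of the sextics $xyg$ and $\ell^6+432\,xyg$ has a multiple root. In particular, $\lambda=g(0,1)$ and $\mu=g(1,0)$ are nonzero.
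\end{assumption}

\begin{claim}\label{cl:g}
The quartic $g=-\frac12(x^4+y^4)$ satisfies this assumption.
\end{claim}

\begin{proof}
For the first sextic this is clear. The second equals $216x^3y^3(k^3-36k^2+24k-2)$, where $k=\ell^2/(6xy)$. By Eisenstein's criterion the cubic has three distinct irrational roots. The double cover $k:\PP^1\to\PP^1$ is branched only over $0$ and $2/3$, so the sextic has six distinct roots.
\end{proof}

By \eqref{eq:crit}, a singular point of the cone $F=0$ other than the origin would give a multiple root of one of the sextics. Also, $S$ misses the two singular points of $\PP(1,1,2,3)$. Hence $S$ is smooth. It is a del Pezzo surface of degree one with $\omega_S=\cO_S(-1)$, so it is rational and contains a $(-1)$-curve. The sections of $\cO_S(1)$ are spanned by $x,y$, and those of $\cO_S(2)$ by $x^2,xy,y^2,z$.

The anticanonical curves $P=\{x=0\}$ and $Q=\{y=0\}$ are nodal cubics, with normalizations
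\[
t\mapsto\bigl(0:1:t(t-1):t^2(t-1)\bigr),\qquad
s\mapsto\bigl(1:0:s(s-1):s^2(s-1)\bigr).
\]
The node $p_N$ of $P$ is the image of $t=0,1$, and the node $q_N$ of $Q$ is the image of $s=0,1$. As $P\cdot Q=1$, the two curves meet only at $n=(0:0:1:1)$, where $t=s=\infty$, and they meet transversally.

\subsection{The gluing}
\begin{definition}
Fix $b\in\CC\setminus\{0,1\}$, and denote by $b$ also the point $t=b$ of $P$. Let $\beta:\hat X\to S$ be the blow-up of this point, with exceptional curve $E$. Let $B=P'\cup Q'$ be the proper transform of $P\cup Q$. The surface $X$ is obtained from $\hat X$ by gluing $P'$ to $Q'$ according to the rule
\[
s=\frac1{1-t}.
\]
\end{definition}

Thus $t$ is a coordinate on the normalizations of both curves, and $t=0,1,\infty$ correspond to $s=1,\infty,0$. The three nodes of $B$ have the following branches:
\begin{equation}\label{eq:branches}
\begin{array}{c|cc}
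p_N & t=0\text{ on }P' & t=1\text{ on }P'\\
n & t=\infty\text{ on }P' & t=1\text{ on }Q'\\
q_N & t=0\text{ on }Q' & t=\infty\text{ on }Q'
\end{array}
\end{equation}
Formally, $X$ is the pushout of $\hat X$ along the finite map $B\to Z=\PP^1/(0\sim1\sim\infty)$. Its functions are the functions on $\hat X$ that respect the gluing. It is a proper scheme, since $\hat X$ and $Z$ are projective \cite[Th\'eor\`eme 5.4]{Fe}. We have
\begin{equation}\label{eq:K}
\nu^*\omega_X=\omega_{\hat X}(B)=\beta^*\bigl(\omega_S(P+Q)\bigr)=\beta^*\cO_S(1).
\end{equation}

\begin{claim}\label{cl:dunce}
The surface $X$ is normal crossing, $X$ and $Z$ are irreducible and rational, and the dual complex is the duncehat.
\end{claim}

\begin{proof}
At $t\ne0,1,\infty$ two smooth sheets are glued along a smooth curve, which gives $u_1u_2=0$.

At a node of $B$ with branches $t=i$ and $t=j$, choose coordinates $(u_i,u_j)$ whose axes are these branches, in such a way that
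\[
u_0=t,\qquad u_1=t-1,\qquad u_\infty=1/t
\]
on the respective axes. By \eqref{eq:branches}, the neighborhoods of $p_N$, $n$, $q_N$ are then glued like the three coordinate planes of $\CC^3$. Functions on these planes that agree on the axes extend to $\CC^3$. So we get a triple point $u_0u_1u_\infty=0$.

The dual complex has one cell in each dimension. Orient its edge from the $P'$-sheet to the $Q'$-sheet. By \eqref{eq:branches}, the sides of the triangle run $p_N\to n$, $n\to q_N$ and $p_N\to q_N$. This is the duncehat.
\end{proof}

\section{Obstructions}

Put $f=x/y$. On $\hat X$ this function has divisor $P'+E-Q'$.

\subsection{Calculation of $T^1_X$}
\begin{theorem}\label{thm:dss}
The surface $X$ is $d$-semistable if and only if $\lambda+\mu=-1$ and $b=-1/\lambda$.
\end{theorem}

\begin{proof}
We first write $f$ on the three sheets of the triple point.

Near $p_N$ set $y=1$. Equation \eqref{eq:S} gives $\lambda f=w(w-z)$ up to terms of order three in $z,w$. The parametrization of $P$ shows that $w-z=u_0$ and $w=u_1$ to first order.

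Near $q_N$ we get in the same way $\mu/f=w(w-z)$ up to order three. To first order, $w-z$ is $s\approx-1/t$ on the branch $t=\infty$, and $w$ is $s-1\approx t$ on the branch $t=0$. So $w-z=-u_\infty$ and $w=u_0$ to first order.

Near $n$ the functions $yz/w$ and $xz/w$ are coordinates. They restrict to $1/t$ on $P$ and to $1/s=1-t$ on $Q$, respectively. So we may take $u_\infty=yz/w$ and $u_1=-xz/w$.

Since $f$ vanishes along $P$ and $1/f$ along $Q$, we obtain
\[
f\approx\frac{u_0u_1}{\lambda}\ \text{ at }p_N,\qquad
\frac1f\approx-\frac{u_0u_\infty}{\mu}\ \text{ at }q_N,\qquad
f=-\frac{u_1}{u_\infty}\ \text{ at }n.
\]

Now regard $df$ as a section of the conormal bundle of $P'$, and $d(1/f)$ as a section of that of $Q'$. Outside $t=0,1,\infty$ they have no poles, and their only zero is the simple zero of $df$ at $t=b$, where $P'$ meets $E$. Therefore
\[
\sigma=\psi\cdot df\otimes d(1/f),\qquad \psi=\frac{t-1}{t(t-b)},
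\]
is a nowhere vanishing section of $\mathcal N$ away from the triple point. The table lists the leading terms of its three factors, and the resulting constants of Lemma \ref{lem:glue}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|c}
\text{axis} & \psi & df & d(1/f) & c_i\\ \hline
0 & 1/(bu_0) & \lambda^{-1}u_0\,du_1 & -\mu^{-1}u_0\,du_\infty & -1/(b\lambda\mu)\\
1 & u_1/(1-b) & \lambda^{-1}u_1\,du_0 & -du_\infty/u_1 & 1/(\lambda(b-1))\\
\infty & u_\infty & -du_1/u_\infty & -\mu^{-1}u_\infty\,du_0 & 1/\mu
\end{array}
\]
In particular $\sigma$ trivializes the pullback of $\mathcal N$ to $\PP^1$, so any trivialization of $\mathcal N$ is a constant multiple of $\sigma$. By Lemma \ref{lem:glue}, $X$ is $d$-semistable exactly when $-b\lambda\mu=\lambda(b-1)=\mu$. These equations are equivalent to the stated ones.
\end{proof}

\subsection{Vanishing of the obstruction space}
\begin{theorem}\label{thm:van}
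If $X$ is $d$-semistable, then $H^0(X,\Omega_X(\log)\otimes\omega_X)=0$.
\end{theorem}

\begin{proof}
By (a) and \eqref{eq:K}, a section pulls back to a section $\theta$ of $\Omega^1_{\hat X}(\log B)\otimes\beta^*\cO_S(1)$. As $X$ is reduced, it is enough to show that $\theta=0$. Restrict $\theta$ to $\hat X\setminus E=S\setminus\{b\}$ and extend it across $b$ by Hartogs' theorem. It becomes a section of $\Omega^1_S(\log(P+Q))\otimes\cO_S(1)$.

The section $d\log f$ of $\Omega^1_S(\log(P+Q))$ has no zeros on $P\cup Q$, because its residues are $\pm1$. Elsewhere its zeros are the points of $S$ with $F_z=F_w=0$. By \eqref{eq:crit} and Assumption \ref{as} there are ten of them. Four have $z=0$ and lie over the distinct roots of $g$. The other six lie over the roots of $\ell^6+432\,xyg$, and at least five of these have $z\ne0$.

The product $\theta\wedge d\log f$ is a section of $\omega_S(P+Q)\otimes\cO_S(1)=\cO_S(2)$, so it has the form $az+h_2(x,y)$ with $h_2$ quadratic. It vanishes at all ten points. The first four give $h_2=0$, and then the others give $a=0$. Hence
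\[
\theta=h\cdot d\log f
\]
outside ten points, for a section $h$ of $\cO_S(1)$. By Hartogs' theorem again, $h$ is a linear form in $x,y$.

On $\hat X$ the form $d\log f$ has a pole along $E$, while $\theta$ does not. So $h(b)=0$, which means that $h$ is a multiple of $x$. Then the residue $h|_P$ of $\theta$ along $P'$ is zero. By (b), the residue $-h|_Q$ along $Q'$ is zero too. Since $x$ is not identically zero on $Q$, we get $h=0$.
\end{proof}

\begin{corollary}\label{cor:exists}
For $g=-\frac12(x^4+y^4)$ and $b=2$, the surface $X$ is the central fiber of a geometrically maximal degeneration whose dual complex is the duncehat.
\end{corollary}

\begin{proof}
Assumption \ref{as} holds by Claim \ref{cl:g}. Here $\lambda=\mu=-\frac12$, so Theorems \ref{thm:dss}, \ref{thm:van} and \ref{thm:KN} give the degeneration. Claim \ref{cl:dunce} describes its central fiber.
\end{proof}

\begin{note}
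Gluing $S$ itself, without the blow-up, gives one of the stable surfaces $X_0$ of \cite{R}, and $T^1_{X_0}=T^1_X(b)$. So $T^1_{X_0}$ has a nonzero section when $\lambda+\mu=-1$. The arXiv version of \cite{R} asserts that no $X_0$ has such a section. Our calculation, like the theorem of \cite{S2}, shows that this has to be restricted to general $X_0$. The argument there blows up the triple point of a deformation $xyz+\epsilon=0$ and treats the new central fiber as reduced, whereas the exceptional plane has multiplicity three.
\end{note}

\section{Properties of the smoothing}

Let $X^\varepsilon$ be a fiber of this degeneration, with $\varepsilon\ne0$ small.

\begin{theorem}\label{thm:min}
The surface $X^\varepsilon$ is projective, minimal and of general type, with $K^2=\chi(\cO)=1$.
\end{theorem}

\begin{proof}
Let $m\ge2$. The ideal of $Z$ in $X$ is $\nu_*\cO_{\hat X}(-B)$, so \eqref{eq:K} gives an exact sequence
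\[
0\to\nu_*\bigl(\omega_{\hat X}\otimes\beta^*\cO_S(m-1)\bigr)\to\omega_X^m\to\omega_X^m|_Z\to0 .
\]
The left term has the cohomology of $\omega_S\otimes\cO_S(m-1)$. By Kodaira vanishing and Riemann--Roch, it has $1+\binom{m-1}2$ independent sections and no higher cohomology. The right term has degree $m$ on $\PP^1$, so it is an extension of the skyscraper $\CC$ at the triple point by $\cO_{\PP^1}(m-3)$. It therefore has $m-1$ independent sections and no higher cohomology.

Thus $h^0(\omega_X^m)=1+\binom m2$, and the higher cohomology of $\omega_X^m$ vanishes. By semicontinuity the same holds on $X^\varepsilon$ for $m=2,3$. Riemann--Roch now reads $\chi(\cO)+K^2=2$ and $\chi(\cO)+3K^2=4$, whence $K^2=\chi(\cO)=1$.

A compact surface with $K^2>0$ is projective \cite[IV.6]{BHPV}. Since $h^0(2K)>0$, the minimal model of $X^\varepsilon$ has nef canonical class. It also has $K_{\min}^2\ge K^2=1$, so it is of general type. For such surfaces $h^0(2K)=\chi(\cO)+K^2_{\min}$ \cite[VII.5]{BHPV}. Hence $K^2_{\min}=1=K^2$, and $X^\varepsilon$ is minimal.
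\end{proof}

\begin{lemma}\label{lem:pi}
Both $X\setminus Z$ and $X$ are simply connected.
\end{lemma}

\begin{proof}
Let $W$ be a closed irreducible curve in a connected smooth surface $V$. The surjection $\pi_1(V\setminus W)\to\pi_1(V)$ has kernel normally generated by a small loop around $W$. If some $\PP^1\subset V$ meets $W$ just once, transversally, then this loop contracts in $\PP^1\setminus W\cong\CC$, and the map is an isomorphism. Apply this first to $E$ and $P'\setminus Q'$ in $\hat X\setminus Q'$, and then to a $(-1)$-curve and the anticanonical curve $Q$ in $S$. We get
\[
\pi_1(X\setminus Z)=\pi_1(\hat X\setminus Q')=\pi_1(S\setminus Q)=\pi_1(S)=1 .
\]

A covering of $X$ pulls back to a trivial covering $\hat X\times\Lambda$. It is recovered by gluing the $P'$-side to the $Q'$-side by a permutation $\gamma$ of $\Lambda$, which is constant along $\PP^1$. At the triple point, the routes $p_N\to q_N$ and $p_N\to n\to q_N$ must agree. So $\gamma=\gamma^2$, and the covering is trivial.
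\end{proof}

\begin{theorem}\label{thm:pi}
The surface $X^\varepsilon$ is simply connected.
\end{theorem}

\begin{proof}
We use the standard model of a nearby fiber. Passing to polar coordinates along the central fiber turns a degeneration into a topological fiber bundle over the real oriented blow-up of the disk \cite[Theorem 5.1]{NO}. So $X^\varepsilon$ is homeomorphic to a fiber $X^{\mathbb R}$ over the boundary circle. This space has a map $c:X^{\mathbb R}\to X$ which is a homeomorphism over $X\setminus Z$. Where $\pi=u_1\cdots u_r$, write $u_i=\rho_i\zeta_i$ for $i\le r$, with $\rho_i\ge0$ and $|\zeta_i|=1$. There $X^{\mathbb R}$ is given by
\[
\rho_1\cdots\rho_r=0,\qquad\zeta_1\cdots\zeta_r=1 .
\]

Hence each point of $X$ has arbitrarily small neighborhoods $U$ for which $c^{-1}(U)$ is the product of a contractible set and the connected torus $\{\zeta_1\cdots\zeta_r=1\}$. Any loop in $c^{-1}(U)$ can be moved into the locus $\rho_1=0$, $\rho_2,\dots,\rho_r>0$, which lies in $X\setminus Z$. By Lemma \ref{lem:pi} it contracts in $X^{\mathbb R}$.

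So every covering of $X^{\mathbb R}$ is trivial over the connected sets $c^{-1}(U)$. Its sets of sections over them define a covering of $X$, of which it is the pullback. That covering is trivial by Lemma \ref{lem:pi}.
\end{proof}

\begin{corollary}\label{cor:final}
The surface $X^\varepsilon$ has $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=9$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:pi} gives $h^{1,0}=0$, and then $\chi(\cO)=1$ gives $h^{2,0}=0$. By Noether's formula the Euler number is $12-K^2=11$, so $h^{1,1}=b_2=9$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Questions}

Soukhanov \cite{S2} conjectures that $X^\varepsilon$ is deformation equivalent to Barlow's surface \cite{Ba}. We do not prove this. The explicit central fiber suggests a way to test it. By the proof of Theorem \ref{thm:min}, the sections of $\omega_X^m$ for $m\ge2$ extend to the nearby fibers, and by \eqref{eq:K} they are polynomials in $x,y,z,w$. Can the relations among them be deformed explicitly enough to compare $X^\varepsilon$ with the known simply connected surfaces with $K^2=1$?

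\end{document}
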